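\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern,microtype,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\opt}{\ensuremath{\text{\footnotesize\textsf{OPT}}}}
\newcommand{\cost}{\ensuremath{\text{\footnotesize\textsf{COST}}}}

\title{A Short Analysis of Online Facility Location\\ on Semi-Random Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lang proved that Meyerson's algorithm for online facility location is $O(\frac{\log t}{\log \log t})$-competitive when a random-order stream is rearranged by an adversary with a buffer of size $t$.
We give a short, self-contained proof.
In each optimal cluster, we charge the $m^\text{th}$ far point to arrive to the $m^\text{th}$ near point to arrive.
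This charging is deterministic, and one union bound shows that in expectation it fails for fewer than one point.
We recover Lang's explicit bound with a slightly smaller constant, even against an adversary who sees the whole stream in advance.
\end{abstract}

\section{Introduction}

The difficulty of online facility location depends on who orders the input.
The algorithm of Meyerson~\cite{M01} is $O(1)$-competitive on a random-order stream, while on $n$ points in adversarial order the best possible ratio is $\Theta(\frac{\log n}{\log \log n})$~\cite{F08}.
A model of Guha and McGregor covers the range between these cases.

\begin{definition}[$t$-semirandom order,~\cite{GM06,L18}] \label{def:semirandom}
The input points are shuffled uniformly into a deck.
A \emph{$t$-bounded adversary} draws the cards in order, never holds more than $t$ of them, and delivers them from its hand one at a time in an order of its choice.
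The delivered stream is in \emph{$t$-semirandom order}.\footnote{This is the description in~\cite[Section~2]{L18}. Equivalently, if the $i^\text{th}$ card is delivered in position $\sigma(i)$, then for each $i$ fewer than $t$ indices $j < i$ have $\sigma(j) > \sigma(i)$.}
\end{definition}

The main theorem of Lang~\cite[Theorem~1]{L18} concerns Meyerson's algorithm with facility cost $f$ on a $t$-semirandom stream $S$.
It states that for $r > 1$ and $h \in \mathbb{N}$ with $r^h \ge 4t$, and for every $k \ge 1$, the expected facility cost and the expected connection cost are each less than
\[
(r+3)\,\opt_k(S) + (h+2)fk,
\]
where $\opt_k(S)$ is the optimal $k$-median cost.
A competitive ratio of $(2+o(1))\frac{\log_2 t}{\log_2 \log_2 t}$ follows.

The hard part of Lang's proof is the cost of the points that lie far from their optimal center.
He bounds it by a sum of products $\alpha_i\beta_i$, where $\alpha_i$ measures the cost of the first $i$ near points and $\beta_i$ counts the far points that arrive just after them.
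The two factors are dependent.
He therefore passes to a worst-case adversary, cuts the sum in two, and decouples the halves by different arguments, one of which conditions on prefixes of the stream.

\subsection{Our Contributions}

In Section~\ref{section:ofl} we prove Lang's theorem without estimating any such product.
We pair the $m^\text{th}$ far arrival with the $m^\text{th}$ near arrival.
If the near point comes first, the triangle inequality lets it pay for its partner, and no near point pays twice.
Otherwise, the far point pays $f$.
The second case requires $m$ far points among the first $2m+t-2$ cards of the cluster.
This event depends only on the deck, and its probability decays geometrically in $m$.

The coins of the algorithm and the shuffle of the deck are thus each used once, in separate statements (Fact~\ref{fact:wait} and Lemma~\ref{lemma:early}).
Everything between them is deterministic.
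As a result, the adversary may inspect the entire deck and react to the algorithm's past decisions.
We also measure ``near'' and ``far'' by rank instead of distance, which removes the separate innermost region of~\cite{L18} and improves $r+3$ to $r+2$.

For completeness, Section~\ref{section:lower} proves the matching lower bound of~\cite{L18}. We claim no new idea there.

\subsection{Prior Work}

\paragraph{Semirandom Streams:}
The closest work is~\cite{L18}, whose proof is the only earlier one that we know for this theorem.
We keep its outline: treat each optimal cluster separately, cover most of the cluster by rings, and use the random order only for the remaining points.
Other relaxations of random order are studied by Kaplan, Naori, and Raz~\cite{KNR23} and by Grandoni, Leonardi, and Russo~\cite{GLR26}.
Cohen et al.~\cite{CGMS26} consider streams that adapt to the algorithm's decisions.

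\paragraph{Online Facility Location:}
The waiting-time bound (Fact~\ref{fact:wait}) is due to Meyerson~\cite{M01}, as is the idea of charging a far point to an earlier near point; see also the survey~\cite{GS21}.
He uses the most recent near point, which may be charged many times.
A one-to-one pairing of the far and near halves of a batch appears in~\cite{GLR26}.
Ring decompositions are used in~\cite{M01,F08}, and we recall rings with geometrically decreasing numbers of points from the adversarial-order analysis of Braverman et al.~\cite{BMORST11}.
Our addition is the pairing by order of arrival together with the union bound that controls it.
For $t=1$, sharper constants are known~\cite{KNR23,HJ26}.

\section{Preliminaries} \label{section:preliminaries}

The input $S$ is a finite multiset in a metric space $(\mathcal{X},d)$, fixed before the shuffle.
We regard copies of a point as distinct.
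As each point arrives, an online algorithm may open facilities at cost $f > 0$ each, and it then pays the distance from the point to an open facility.
Facilities never close.
Write $\cost(S,C) = \sum_{p \in S} \min_{c \in C} d(p,c)$, and let $\opt_k(S)$ be the minimum of $\cost(S,C)$ over sets $C \subset \mathcal{X}$ of $k$ points.
The offline optimum is $\min_k\,(fk + \opt_k(S))$.

In the upper bound, the adversary may know everything except the coins that the algorithm has yet to flip.
Expectations are over all sources of randomness.
For a function $\psi$ on points, we write $\psi(Z) = \sum_{z \in Z} \psi(z)$.

\section{Online Facility Location} \label{section:ofl}

Let $\delta(p)$ be the distance from $p$ to the nearest open facility at the moment $p$ arrives ($\infty$ if there is none), and let $\phi(p) = \min(f,\delta(p))$.
Meyerson's algorithm, denoted \texttt{OFL}, opens a facility at $p$ with probability $\phi(p)/f$ and otherwise connects $p$ at cost $\delta(p)$.

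\begin{theorem} \label{thm:main}
Let $r \ge 2$ and $h,k \ge 1$ be integers with $r^h > 4t$.
On a $t$-semirandom stream $S$, the expected facility cost and the expected connection cost of \texttt{OFL} are each less than $(r+1)\opt_k(S) + (h+2)fk$.
\end{theorem}
\begin{proof}
Given everything that precedes its coin flip, a point $p$ has expected facility cost $\phi(p)$.
Its expected connection cost is at most $\phi(p)$, since it is connected only if $\delta(p) < f$.
So it suffices to bound $E[\phi(S)]$.

Split $S$ into the clusters of an optimal $k$-median solution, and let $X$ be a nonempty cluster with center $c$.
In the notation introduced below, Lemmas~\ref{lemma:good} and~\ref{lemma:bad} show that in every execution
\[
\phi(X) \le a(X) + \sum_{\ell=1}^{h} W(G_\ell) + W(G) + fN .
\]
The first term is at most $(r+1)\cost(X,c)$ by~\eqref{eq:budget}.
Each of the $h+1$ terms $W(\cdot)$ has expectation at most $f$ by Fact~\ref{fact:wait}, and $E[N] < 1$ by Lemma~\ref{lemma:early}.
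Summing over the clusters completes the proof.
\end{proof}

It remains to define these quantities and prove the four statements.
Before the shuffle, number the points of $X$ as $x_1, \ldots, x_n$ from farthest to nearest, so that the distances $d_i = d(x_i,c)$ satisfy $d_1 \ge \ldots \ge d_n$.
Give $x_i$ the \emph{budget} $a(x_i) = d_i + d_{\lceil i/r \rceil}$.
At most $r$ indices $i$ share a value of $\lceil i/r \rceil$, so
\begin{equation} \label{eq:budget}
a(X) \le (r+1)\,\cost(X,c).
\end{equation}
Partition $X$ into $h$ \emph{rings} and a remainder:
\[
G_\ell = \{x_i : n/r^{\ell} < i \le n/r^{\ell-1}\} \quad (1 \le \ell \le h),
\qquad
B = \{x_i : i \le n/r^h\}.
\]
The points of $G = G_1 \cup \ldots \cup G_h$ are \emph{near}, and those of $B$ are \emph{far}.
Whenever $j \ge i/r$, we have $d(x_i,x_j) \le d_i + d_j \le a(x_i)$. In particular,
\begin{equation} \label{eq:reach}
d(x,y) \le a(x) \quad \text{if $x$ and $y$ lie in the same ring, or if $x$ is far and $y$ is near.}
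\end{equation}

For a fixed $Z \subset S$, say that a point of $Z$ \emph{waits in $Z$} if no point of $Z$ that arrived before it opened a facility.
Let $W(Z)$ be the sum of $\phi(z)$ over the points $z$ that wait in $Z$.

\begin{fact} \label{fact:wait}
Against any adversary, $E[W(Z)] \le f$.
\end{fact}
\begin{proof}
Both $\phi(z)$ and whether $z$ waits are determined before $z$ flips its coin, which then opens a facility with probability $\phi(z)/f$.
Hence $E[W(Z)]/f$ is the expected number of points that wait in $Z$ and open a facility.
There is never more than one such point.
\end{proof}

\begin{lemma} \label{lemma:good}
In every execution, $\phi(G) \le a(G) + \sum_{\ell=1}^h W(G_\ell)$.
\end{lemma}
\begin{proof}
If $g \in G_\ell$ waits in $G_\ell$, then $\phi(g)$ is a term of $W(G_\ell)$.
If not, a facility is already open at a point of $G_\ell$, and $\phi(g) \le a(g)$ by~\eqref{eq:reach}.
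\end{proof}

We now turn to the far points.
Call the $m^\text{th}$ far point to arrive \emph{early} if fewer than $m$ near points arrived before it.
Otherwise, its \emph{partner} is the $m^\text{th}$ near point to arrive.
Partners are distinct, and each precedes its far point.
Let $N$ be the number of early points.

\begin{lemma} \label{lemma:bad}
In every execution, $\phi(B) \le a(B) + W(G) + fN$.
\end{lemma}
\begin{proof}
An early point contributes at most $f$.
Let $b$ be any other far point, with partner $g$.
If $g$ does not wait in $G$, then a facility is open at a near point when $b$ arrives, and $\phi(b) \le a(b)$ by~\eqref{eq:reach}.
If $g$ waits in $G$, we use $\delta(b) \le d(b,g) + \delta(g)$, which holds because facilities never close.
With~\eqref{eq:reach} this gives $\phi(b) \le a(b) + \phi(g)$.
Since partners are distinct, these terms $\phi(g)$ sum to at most $W(G)$.
\end{proof}

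Only the last lemma uses the order of the stream.

\begin{lemma} \label{lemma:early}
In $t$-semirandom order, $E[N] < 1$.
\end{lemma}
\begin{proof}
Suppose that the $m^\text{th}$ far arrival is early.
Then at most $2m-2$ points of $X$ were delivered before it.
Just before delivering it, the adversary holds at most $t$ cards, this one included.
So there are at least $m$ far points among the first $2m+t-2$ cards of $X$ in the deck.

The cards of $X$ lie in uniformly random order, and $|B|/n \le r^{-h} \le q$, where $q = \frac{1}{4t+1}$.
Any $m$ given positions in this order are therefore all far with probability at most $q^m$.
A union bound gives
\[
E[N] \le \sum_{m \ge 1} u_m, \qquad \text{where } u_m = \binom{2m+t-2}{m} q^m .
\]
We have $u_1 = tq$ and
\[
\frac{u_{m+1}}{u_m} = \frac{2m+t}{m+1} \cdot \frac{2m+t-1}{m+t-1} \cdot q < (t+1) \cdot 2 \cdot q < 1 .
\]
Hence $E[N] < \frac{tq}{1-(2t+2)q} = \frac{t}{2t-1} \le 1$.
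\end{proof}

\subsection{Application to the Competitive Ratio}

Lang's Theorem~1 allows a real parameter $r$.
We obtain it, with $r+2$ in place of $r+3$, by rounding.

\begin{corollary} \label{cor:lang}
Let $r > 1$ be real, and let $h,k \ge 1$ be integers with $r^h \ge 4t$.
On a $t$-semirandom stream $S$, the expected facility cost and the expected connection cost of \texttt{OFL} are each less than $(r+2)\opt_k(S) + (h+2)fk$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with the integer $r' = \lfloor r \rfloor + 1$, for which $(r')^h > 4t$ and $r'+1 \le r+2$.
\end{proof}

\begin{corollary} \label{cor:ratio}
The expected competitive ratio of \texttt{OFL} in $t$-semirandom order is at most $(2+o(1))\frac{\log_2 t}{\log_2 \log_2 t}$.
\end{corollary}
\begin{proof}
Let $s$ be the least positive integer with $s^s > 4t$.
From $(s-1)^{s-1} \le 4t < s^s$ we get $s = (1+o(1))\frac{\log_2 t}{\log_2 \log_2 t}$ as $t \to \infty$.
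In Theorem~\ref{thm:main}, take $r = h = s$ and let $k$ be the number of facilities in an optimal solution.
The expected total cost is less than $2(s+2)(fk + \opt_k(S))$.
\end{proof}

\section{Lower Bound} \label{section:lower}

The ratio in Corollary~\ref{cor:ratio} is optimal up to a constant factor.
The construction below is a variant of the hidden path of Fotakis~\cite{F08}, as adapted by Lang.
It is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[\cite{L18}] \label{thm:lower}
Let $n \ge t \ge 4$ and $m = \lceil \frac{\log_2 t}{\log_2 \log_2 t} \rceil$.
No randomized online algorithm has expected competitive ratio below $m/3$ on $t$-semirandom streams of $n$ points.
\end{theorem}

The claim is trivial for $m \le 3$, so assume $m \ge 4$.
Then $L = \log_2 t \ge 2$ satisfies $L > 3\log_2 L$, which forces $L > 8$.
Hence $2m \le 2L/3 + 2 \le L$, and
\begin{equation} \label{eq:fits}
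\sum_{i=1}^{m-1} m^i < 2m^{m-1} \le (2m)^{m-1} \le L^{L/\log_2 L} = t .
\end{equation}

\paragraph{The Input:}
Set $f = 1$ and $z = 2m^2$.
The points are the strings in $\{1,\ldots,z\}^{m-1}$.
Two distinct strings whose longest common prefix has length $i$ are at distance $m^{-i-1}$; this is an ultrametric.
Choose a string $w$ uniformly at random, and form $v_i$ by keeping its first $i$ letters and setting the others to $1$.
For $1 \le i \le m-1$, phase $i$ consists of $m^i$ copies of $v_i$.
The remaining points are copies of $v_0$ and form phase $0$, which is nonempty by~\eqref{eq:fits}.
Also by~\eqref{eq:fits}, the adversary can hold every card outside phase $0$ and so deliver the phases in order.

\paragraph{The Optimal Cost:}
With facilities at $v_0$ and $w = v_{m-1}$, each of the phases $1, \ldots, m-2$ costs at most $1/m$, and the other two cost nothing.
The optimum is therefore at most $3 - 2/m$.

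\paragraph{The Algorithm's Cost:}
Let $\mu$ be the algorithm's expected cost over its coins and $w$; we may assume it is finite.
Phase $0$ costs at least $1$.
For $i \ge 1$, let $T_i$ be the set of strings that begin with the first $i$ letters of $w$.
If no facility is open in $T_i$ when phase $i$ begins, the phase costs at least $1$: either a facility opens, or $m^i$ points each pay at least $m^{-i}$.
The $i^\text{th}$ letter of $w$ is independent of all earlier phases, so each facility already open lies in $T_i$ with conditional probability at most $1/z$.
The expected number of facilities is at most $\mu$, so phase $i$ has expected cost at least $1 - \mu/z$.

Summing over the phases gives $\mu \ge m(1 - \mu/z)$, that is, $\mu \ge m/(1+\frac{1}{2m})$.
Some choice of $w$ has expected cost at least $\mu$.
Since $(1+\frac{1}{2m})(3 - \frac{2}{m}) < 3$, its ratio exceeds $m/3$. \qed

\begin{thebibliography}{10}

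\bibitem{BMORST11}
V.~Braverman, A.~Meyerson, R.~Ostrovsky, A.~Roytman, M.~Shindler, and B.~Tagiku.
Streaming $k$-means on well-clusterable data.
In \emph{SODA}, 2011.

\bibitem{CGMS26}
E.~Cohen, E.~Gribelyuk, P.~Manurangsi, and U.~Stemmer.
Tight bounds on the cost of adaptivity for the Meyerson sketch.
arXiv:2609.06669, 2026.

\bibitem{F08}
D.~Fotakis.
On the competitive ratio for online facility location.
\emph{Algorithmica}, 50(1):1--57, 2008.

\bibitem{GLR26}
F.~Grandoni, S.~Leonardi, and M.~Russo.
Metric facility location under batched random order.
arXiv:2611.04920, 2026.

\bibitem{GM06}
S.~Guha and A.~McGregor.
Approximate quantiles and the order of the stream.
In \emph{PODS}, 2006.

\bibitem{GS21}
A.~Gupta and S.~Singla.
Random-order models.
In \emph{Beyond the Worst-Case Analysis of Algorithms}, Cambridge University Press, 2021. arXiv:2002.12159.

\bibitem{HJ26}
Y.~Huang and S.~H.-C.~Jiang.
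The power of arrival times in random-order online facility location.
arXiv:2607.10564, 2026.

\bibitem{KNR23}
H.~Kaplan, D.~Naori, and D.~Raz.
Almost tight bounds for online facility location in the random-order model.
In \emph{SODA}, 2023. arXiv:2207.08783.

\bibitem{L18}
H.~Lang.
Online facility location on semi-random streams.
arXiv:1711.09384, 2017.
Conference version: Online facility location against a $t$-bounded adversary, \emph{SODA}, pages 1002--1014, 2018.
Our section and theorem numbers refer to the arXiv version.

\bibitem{M01}
A.~Meyerson.
Online facility location.
In \emph{FOCS}, 2001.

\end{thebibliography}

\end{document}
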